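\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\paragraph{Proof:}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{{\rm st}}
\newcommand{\dist}{\operatorname{dist}}
\def\Re{{\rm Re\,}}
\def\bar{\overline}

\begin{document}
\title{Lipschitz regularization of almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We prove that the pull-back of a smooth almost complex structure by an orientation preserving family of complex hypersurfaces extends across the critical set as a Lipschitz structure. This is optimal and answers a question of Sukhov and Tumanov. We also determine when the extension is of class $C^1$.
\bigskip

\section{Introduction}

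In this paper we find the optimal regularity (Theorem \ref{main}) of an almost complex structure written in coordinates that have critical points. Sukhov and Tumanov \cite{SuTu} consider a smooth map $H(z,w)$ from the bidisc to an almost complex manifold of complex dimension 2, such that the maps $H(z,\bullet)$ are immersed pseudo-holomorphic discs. Under two necessary assumptions on the Jacobian, they prove that the pulled back structure extends continuously across the critical set. They show that the extension is Lipschitz in $w$ and H\"older in $z$. Their exponent is $1/(n+1)$, where $n$ is the local number of critical points on a disc, counted with multiplicity. They leave open whether the regularity in $z$ can be worse than Lipschitz (\cite{SuTu}, Remark 4 after Theorem 3.1). We prove that it cannot. Our result holds in every dimension, with the discs replaced by complex hypersurfaces, and up to the boundary in $z$.

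The paper is organized as follows. Section 2 contains notation and standard facts. In Section 3 we prove Theorem \ref{main}. As in \cite{SuTu}, the problem reduces to the study of the quotient of two generalized analytic functions of $w$ with common zeros. The estimate in $z$ in \cite{SuTu} uses only the equations in $w$. We use one more equation, which says that the Jacobian factor is approximately holomorphic in $z$ as well. It leads to a scale by scale inequality (Proposition \ref{key}): the zeros can move fast with $z$ only where a component of the Nijenhuis tensor is correspondingly small. We prove this inequality by an anisotropic scaling, which reduces it to counting the roots of a polynomial (Proposition \ref{model}). The Lipschitz estimate in all variables then follows from a cancellation in the Cauchy--Green integral (Proposition \ref{integral}). In Section 4 we show that the extension is $C^1$ exactly when that component of the Nijenhuis tensor vanishes on the critical set (Theorem \ref{C1}).

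Lipschitz structures are known to arise from blowing up a point; see Duval \cite{Du} and Usher \cite{Us}. In that situation the map has an explicit form and the critical set is smooth. Here the critical set may be singular, have multiple components, and be tangent to the discs. Hind, Sferruzza and Tomassini \cite{HiSfTo} proved that in complex dimension 2 a smooth blow-up can exist only at a zero of the Nijenhuis tensor, and Theorem \ref{C1} involves an obstruction of the same kind. Zhang \cite{Zh} described the critical sets of pseudo-holomorphic maps between almost complex 4-manifolds when both structures are smooth.

The difference between H\"older and Lipschitz continuity is essential for the theory of pseudo-holomorphic curves. Ivashkovich and Shevchishin \cite{IvSh} proved positivity of intersections, the existence of primitive parametrizations and the genus formula for Lipschitz structures. They also showed that even unique continuation can fail for a structure that lies in every H\"older class. Theorem \ref{main} makes their results applicable to the pulled back structures.

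\section{Almost complex manifolds}

The word smooth means $C^\infty$. We write $\D$ for the unit disc and $J_\st$ for the standard complex structure. The letters $C$ and $c$ stand for positive constants, and $A\asymp B$ means $cB\le A\le CB$.

Let $(M,J)$ be an almost complex manifold. A complex 1-form $\theta$ has type $(1,0)$ if $\theta\circ J=i\theta$. A map between almost complex manifolds is {\it holomorphic} if it pulls forms of type $(1,0)$ back to forms of type $(1,0)$. If $J$ is smooth and $\theta$ is a smooth form of type $(1,0)$, then the $(0,2)$ part of $d\theta$ is $\frac14\theta\circ{\cal N}$. Here
$$
{\cal N}(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]
$$
is the Nijenhuis tensor.

Let $(z,w)$ be the coordinates in $\C\times\C^m$. If $|a|<1$, then the forms
\begin{equation}\label{forms}
dz+a\,d\bar z,\qquad dw_j+h_j\,dz+\tilde h_j\,d\bar z\quad(1\le j\le m)
\end{equation}
and their conjugates make up a coframe. Hence (\ref{forms}) is a basis of $(1,0)$ forms for a unique almost complex structure $J$. This structure is a smooth function of $(a,h,\tilde h)$, and $a$ is a smooth function of $J$.

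We recall some facts from \cite{Ve}. Let $\Delta\subset\C$ be a disc of radius at most 1 centered at 0, and let $d^2t$ be the area element. The Cauchy--Green operator
$$
T\varphi(t)=\frac1\pi\int_\Delta\frac{\varphi(\tau)\,d^2\tau}{t-\tau}
$$
takes bounded functions to continuous ones. It satisfies $(T\varphi)_{\bar t}=\varphi$ and $\sup|T\varphi|\le2\sup|\varphi|$. Suppose $u$ is smooth outside a discrete subset of $\Delta$, and both $u$ and $u_{\bar t}$ are bounded. Then $u-Tu_{\bar t}$ extends holomorphically to $\Delta$. In particular, $u$ extends continuously, and for $\rho$ less than the radius of $\Delta$,
\begin{equation}\label{green}
u(0)=\frac1{2\pi}\int_0^{2\pi}u(\rho e^{i\theta})\,d\theta-\frac1\pi\int_{|t|<\rho}u_{\bar t}\,\frac{d^2t}{t}.
\end{equation}
If in addition $|u_{\bar t}|\le C|u|$, then the {\it similarity principle} holds: $u=\phi e^\psi$, where $\phi$ is holomorphic, $\psi$ is continuous and $|\psi|\le2C$.

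\section{Lipschitz extension of almost complex structures}

Let $m\ge1$, let $Z$ be either $\D$ or $\bar\D$, and put $\Omega=Z\times\D^m$. We call the sets $\{z\}\times\D^m$ {\it fibers}. For $p=(z,w)$ and $v\in\C^m$ we write $p+v=(z,w+v)$.

\begin{theorem}\label{main}
Let $(M,J')$ be a smooth almost complex manifold of complex dimension $m+1$, and let $H:\Omega\to M$ be a smooth map with critical set $\Sigma$. Assume that
\begin{itemize}
\item[(i)] the restriction of $H$ to each fiber is a $(J_\st,J')$-holomorphic immersion;
\item[(ii)] $\Sigma$ contains no fiber;
\item[(iii)] the Jacobian of $H$, relative to the orientations given by $J_\st$ and $J'$, is nonnegative.
\end{itemize}
Then $\Sigma$ is nowhere dense, and $J=H^*J'$ extends from $\Omega\setminus\Sigma$ to an almost complex structure on $\Omega$ that is Lipschitz in $(z,w)$ on every compact subset.
\end{theorem}

{\bf Remarks.}

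1. For $m=1$ and $Z=\D$ the hypotheses are those of Theorem 3.1 in \cite{SuTu}. For $m>1$, a version of that theorem is indicated in \cite{SuTu} only for integrable $J'$.

2. The extension need not be differentiable in either variable, and none of the hypotheses can be dropped. See Section 3.2.

3. The case $Z=\bar\D$ is the one needed in \cite{SuTu} for attaching discs to real tori. The coefficients to which Theorem 4.1 of \cite{SuTu} is applied there are now H\"older with every exponent. Hence the discs in Theorem 5.1 of \cite{SuTu} are of class $C^{1,\delta}(\bar\D)$ for every $\delta<1$, rather than for some $\delta>0$.

\subsection{Reduction to PDE}

By (i), the space $\Pi_p=dH_p(\{0\}\times\C^m)$ is a complex hyperplane in $T_{H(p)}M$. In the next proposition, (a) and (b) are a version of Proposition 3.3 in \cite{SuTu}, and (c) is the additional equation mentioned in the introduction.

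\begin{proposition}\label{reduction}
Near every point of $\Omega$ there are smooth functions $f,g$ and $h_j,\tilde h_j,\lambda_j,\mu_j$, $1\le j\le m$, with the following properties.
\begin{itemize}
\item[(a)] $|g|\le|f|$ and $\Sigma=\{|f|=|g|\}$. Outside $\Sigma$, the structure $J$ is given by (\ref{forms}) with $a=g/f$.
\item[(b)] $f_{\bar w_j}=\lambda_jf+\mu_j\bar g$ and $g_{\bar w_j}=\lambda_jg+\mu_j\bar f$.
\item[(c)] $\bigl|f_{\bar z}-g_z-\sum_j(\tilde h_jf_{w_j}-h_jg_{w_j})\bigr|\le C|f|$.
\item[(d)] The vector $\mu=(\mu_1,\dots,\mu_m)$ vanishes at $p$ if and only if the Nijenhuis tensor of $J'$ at $H(p)$ takes values in $\Pi_p$.
\end{itemize}
\end{proposition}

\proof
By (i) we can choose a basis $\hat\alpha,\hat\beta_1,\dots,\hat\beta_m$ of $(1,0)$ covectors at $H(p)$, depending smoothly on $p$, such that $\ker\hat\alpha=\Pi_p$ and the pull-backs have the form
$$
\alpha=f\,dz+g\,d\bar z,\qquad \beta_j=dw_j+h_j\,dz+\tilde h_j\,d\bar z.
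$$
The Jacobian of $H$ is a positive multiple of $|f|^2-|g|^2$, which gives (a).

Let $\theta_0,\dots,\theta_m$ be a local basis of $(1,0)$ forms on $M$, and write $\alpha=\sum c_jH^*\theta_j$. The forms $H^*\theta_j$ are smooth combinations of $\alpha,\beta_1,\dots,\beta_m$. Therefore
\begin{equation}\label{dalpha}
d\alpha=\gamma\wedge\alpha+\sum_j\gamma_j\wedge\beta_j+\sum_j\mu_j\,\bar\beta_j\wedge\bar\alpha+\sum_{i<j}\nu_{ij}\,\bar\beta_i\wedge\bar\beta_j
\end{equation}
with smooth 1-forms $\gamma,\gamma_j$. Here $\mu_j,\nu_{ij}$ are the coefficients, in our basis, of the $(0,2)$ part of $\sum c_jd\theta_j$, that is, of $\frac14\hat\alpha\circ{\cal N}$.

On a fiber we have $\alpha=0$, $d\alpha=0$ and $\beta_j=dw_j$. Comparing types in (\ref{dalpha}), we get $\nu_{ij}=0$ and $\gamma_j(\partial_{\bar w_i})=0$. The first equality proves (d). Contracting (\ref{dalpha}) with $\partial_{\bar w_j}$, we obtain (b) with $\lambda_j=\gamma(\partial_{\bar w_j})$.

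Finally, all $\beta_j$ vanish on the vector fields $V=\partial_z-\sum h_j\partial_{w_j}$ and $\tilde V=\partial_{\bar z}-\sum\tilde h_j\partial_{w_j}$. Hence $d\alpha(V,\tilde V)=O(|f|)$ by (\ref{dalpha}). Since $\alpha([V,\tilde V])=0$, we have $d\alpha(V,\tilde V)=Vg-\tilde Vf$. This is (c). The proposition is proved.
\medskip

For a unit vector $\xi\in\C^m$ put $\lambda_\xi=\sum\lambda_j\bar\xi_j$ and $\mu_\xi=\sum\mu_j\bar\xi_j$. On a line $t\mapsto p+t\xi$, the equations (b) give
\begin{equation}\label{line}
f_{\bar t}=\lambda_\xi f+\mu_\xi\bar g,\qquad g_{\bar t}=\lambda_\xi g+\mu_\xi\bar f,
\end{equation}
and where $f\ne0$,
\begin{equation}\label{eqa}
a_{\bar t}=\mu_\xi(1-|a|^2)\,\bar f/f.
\end{equation}
For $m=1$ the following lemma is contained in \cite{SuTu}. We adapt the argument given there.

\begin{lemma}\label{continuity}
We have $\Sigma=\{f=0\}$, and at every point the restriction of $f$ to the fiber has finite order of vanishing. The function $a$ extends continuously across $\Sigma$, and the extension satisfies $|a|<1$.
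\end{lemma}

\proof
Let $\Delta$ be a small disc in a line $t\mapsto p+t\xi$, not contained in $\Sigma$. By (\ref{line}) and the similarity principle, the zeros of $f$ in $\Delta$ are isolated and of finite order. By (\ref{eqa}), $a$ extends continuously to $\Delta$.

Suppose $|a(t_0)|=1$ and put $u=1-a/a(t_0)$. Then $u\not\equiv0$, $u(t_0)=0$ and $|u_{\bar t}|\le C(1-|a|^2)\le2C|u|$. By the similarity principle, $u$ has positive winding number on small circles around $t_0$. This is impossible because $\Re u\ge0$. Thus $|a|<1$ on $\Delta$, and $\Sigma\cap\Delta$ is the discrete set of zeros of $f$.

Call $p$ {\it admissible} if it lies in the closure of the set of non-critical points of its fiber. For such $p$, the above gives a small circle $\{p+t\xi:|t|=\rho\}$ disjoint from $\Sigma$. The circles $\{q+t\xi:|t|=\rho\}$ are then disjoint from $\Sigma$ for all $q$ near $p$. Define $a(q)$ by continuity along the line through $q$. Then $|a(q)|<1$. By (\ref{green}) and (\ref{eqa}), $a(q)$ is a sum of two integrals. Their integrands are bounded and, at any given $q$, continuous in $q$ for almost every value of the variable of integration. Hence $a$ is continuous near $p$.

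This proves the lemma near admissible points and shows that they form an open subset of each fiber. This subset is also closed, and it is nonempty by (ii). So all points are admissible. The lemma is proved.
\medskip

It remains to prove that $a$ is locally Lipschitz.

\subsection{Examples}

The first example is a reparametrization of one from \cite{SuTu}. It shows that Theorem \ref{main} is optimal in $z$ as well as in $w$.
\medskip

{\bf Example.}
Let $M=\C\times\D$, and let $J'$ have the $(1,0)$ forms $dz'-\bar w'd\bar z'+\bar z'd\bar w'$ and $dw'$. Define $H(z,w)=(zu,u)$ on $\D^2$, where $u=(w-z)/2$. These forms pull back to $u\,dz-\bar u^2d\bar z+z\,du$ and $du$. The hypotheses of Theorem \ref{main} hold, $\Sigma=\{z=w\}$, and $a=-\bar u^2/u$. At the points of $\Sigma$, the function $a$ is differentiable neither in $z$ nor in $w$.
\medskip

The necessity of (iii) is shown in \cite{SuTu}. We now consider the other hypotheses.
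\medskip

{\bf Example.}
Let $J'=J_\st$. For each of the maps
$$
(z,\,w^2+\bar z),\qquad(2z^2+\bar z^2,\,w),\qquad(z_1,\,wz_2+\bar z_1,\,w)
$$
the structure $J$ has no continuous extension. The first map fails only to be an immersion on the fibers. A continuous extension would make both $dz$ and $d\bar z$ forms of type $(1,0)$ at $w=0$. The second map violates only (ii), and it has $a=\bar z/(2z)$. The third map satisfies (i)--(iii), but its fibers have complex codimension 2. It leads to the same contradiction as the first one, with $z_1$ in place of $z$.

\subsection{A weighted homogeneous model}

In this subsection $z,t\in\C$. We give $t$ weight 1 and $z$ a rational weight $\kappa>0$.

\begin{proposition}\label{model}
Let $P(z,t)$ be a holomorphic weighted homogeneous polynomial of weight $l$, with $P(0,t)\not\equiv0$ and $P_z\not\equiv0$. Let $\nu\not\equiv0$ be a homogeneous polynomial in $t,\bar t$ of degree $d-1$. Let $S\subset\C$ be open, $0\in\bar S$. Suppose $K$ is real analytic near $0\in\C^2$ and
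$$
K_{\bar t}=\nu\bar P.
$$
Suppose also that for every small $z\in S$, the quotient $K(z,\bullet)/P(z,\bullet)$ is bounded near each root of $P(z,\bullet)$. Then $\kappa\le d$.
\end{proposition}

\proof
Write $\kappa=\kappa_1/\kappa_2$ in lowest terms. The polynomial $P(1,\bullet)$ has degree $l$. Let $j_0$ be its order at $0$, and let $N$ be the number of its distinct nonzero roots. Such roots exist because $P_z\not\equiv0$. Every exponent of $t$ in $P$ is congruent to $l$ modulo $\kappa_1$. Hence the set of roots is invariant under multiplication by the $\kappa_1$-th roots of unity, and
$$
N\ge\kappa_1\ge\kappa.
$$

Suppose $d<\kappa$. Let $c_0t^b\bar t^{\,b'}$ be a nonzero term of $\nu$, so that $b+b'+1=d$. Collect the terms of the Taylor series of $K$ that have weight $b$ in $(z,t)$ and weight $l+b'+1$ in $(\bar z,\bar t)$. Since $b<\kappa$, their sum has the form $t^b\,\bar{Q(z,t)}$, where $Q$ is a holomorphic polynomial. The equation for $K$ gives
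\begin{equation}\label{eqQ}
Q_t=\bar c_0\,t^{b'}P.
\end{equation}
In particular, $Q(1,\bullet)$ has degree $l+b'+1$.

Let $\tau\ne0$ be a root of $P(1,\bullet)$. The real analytic function $s\mapsto K(s^{\kappa_1},\tau s^{\kappa_2})$ vanishes for all small $s\in\C$ with $s^{\kappa_1}\in S$. Hence it vanishes identically near $0$. Its Taylor coefficient at $s^{\kappa_2b}\bar s^{\,\kappa_2(l+b'+1)}$ is $\tau^b\,\bar{Q(1,\tau)}$, so $Q(1,\tau)=0$. By (\ref{eqQ}), the multiplicity of $\tau$ for $Q(1,\bullet)$ exceeds its multiplicity for $P(1,\bullet)$ by one. Thus $Q(1,\bullet)$ has at least $l-j_0+N$ nonzero roots, counted with multiplicity, and
\begin{equation}\label{count}
N+{\rm ord}_0\,Q(1,\bullet)\le j_0+b'+1.
\end{equation}

If $Q(1,0)=0$, then ${\rm ord}_0\,Q(1,\bullet)=j_0+b'+1$ by (\ref{eqQ}), contrary to (\ref{count}). So $Q(1,0)\ne0$, and $K$ contains a term of the form $t^b\bar z^{\,i}$. On the other hand, $t^{j_0}$ divides $P$, so $K(z,t)=O(|t|^{j_0})$ for each small $z\in S$. By analyticity, $K$ has no terms of degree less than $j_0$ in $(t,\bar t)$. Hence $b\ge j_0$, and (\ref{count}) yields $d=b+b'+1\ge N\ge\kappa$. This contradiction proves the proposition.
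\medskip

{\bf Remark.}
The holomorphic dependence of $P$ on $z$ is essential. With $x=\Re z$, the functions $P=t(t^2-x)$, $\nu=1$ and $K=(\bar t^{\,4}-2x\bar t^{\,2}+xt^2)/4$ satisfy the other hypotheses with $\kappa=2$ and $d=1$. This is why we need part (c) of Proposition \ref{reduction}.
\medskip

To obtain an analytic function $K$ in a limit, we use the following lemma. Its proof is the well-known argument with the Bautin ideal; see for instance \cite{FrYo}.

\begin{lemma}\label{bautin}
Let $\Phi(y,x)$ be holomorphic near $(y_0,0)\in\C^N\times\C^{N'}$. Let $Y\subset\C^{N'}$ be a set on which no nonzero germ of a holomorphic function at $0$ vanishes. Suppose $y_k\to y_0$, $\eps_k>0$, and the sequence $\Phi(y_k,x)/\eps_k$ is bounded for each $x\in Y$ near $0$. Then a subsequence of $\Phi(y_k,\bullet)/\eps_k$ converges uniformly on a neighborhood of $0$ in $\C^{N'}$.
\end{lemma}

\proof
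Write $\Phi=\sum_j\Phi_j(y)x^j$, where $j$ is a multi-index. Let $\cal I$ be the ideal generated by all $\Phi_j$ in the ring of holomorphic germs at $(y_0,0)$. This ring is Noetherian, so $\cal I$ is generated by the $\Phi_j$ with $j$ in a finite set $\Gamma$. The germ $\Phi$ belongs to $\cal I$ modulo every power of the maximal ideal. By Krull's intersection theorem, $\Phi\in\cal I$. Hence there is $\delta>0$ such that for large $k$,
$$
\sup_{|x|<\delta}|\Phi(y_k,x)|\le Cb_k,\qquad b_k=\max_{j\in\Gamma}|\Phi_j(y_k)|.
$$
If $b_k/\eps_k$ were unbounded, then a subsequence of $\Phi(y_k,\bullet)/b_k$ would converge to a holomorphic function that has a nonzero Taylor coefficient and vanishes on $Y$ near $0$. So $b_k/\eps_k$ is bounded, and the lemma follows from Montel's theorem.

\subsection{The main inequality}\label{sectionkey}

We fix a point of $\Sigma$ and move it to the origin. Taking $z+a(0)\bar z$ as a new coordinate in place of $z$, we arrange that
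$$
a(0)=0.
$$
The derivation in Section 3.1 is valid in the new coordinate. Now $Z$ is a convex set with nonempty interior, and $0\in Z$. All neighborhoods are taken relative to $Z\times\C^m$.

We identify $\alpha$ with the pair $(f,g)$. The symbols $\nabla_z$, $\nabla_w$, $\nabla$ denote the real gradients in $z$, in $w$ and in all variables. Let $n\ge1$ be the order of vanishing of $f(0,\bullet)$ at $0$. We work in a neighborhood of $0$ in which $|a|\le1/2$, $|\nabla_w^nf|\ge c$, and each derivative of the functions from Proposition \ref{reduction} is bounded. For $0<r\le1$ put
$$
\|\varphi\|_{p,r}=\max_{0\le j\le n}r^j|\nabla_w^j\varphi(p)|.
$$
Then
\begin{equation}\label{lower}
\|\alpha\|_{p,r}\ge cr^n.
\end{equation}
To measure the size of $\mu$, consider the Taylor expansion
\begin{equation}\label{taylormu}
\sum_j\mu_j(p+v)\bar v_j=\sum_{i=1}^{n+1}\mu_p^i(v)+O(|v|^{n+2}),
\end{equation}
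where $\mu_p^i$ is a homogeneous polynomial of degree $i$ in $v,\bar v$. Put
$$
\omega_p(r)=\max_{1\le i\le n+1}\ \max_{|v|=r}|\mu_p^i(v)|.
$$
Note that $r|\mu(p)|\le\omega_p(r)\le Cr$.

\begin{proposition}\label{key}
There is a constant $C$ such that for all $p$ near $0$ and all $0<r\le1$,
\begin{equation}\label{keyineq}
\omega_p(r)\,\|\nabla\alpha\|_{p,r}\le C\|\alpha\|_{p,r}.
\end{equation}
\end{proposition}

\proof
By (\ref{lower}) we have $r\|\nabla_w\alpha\|_{p,r}\le C\|\alpha\|_{p,r}$, so only the derivatives in $z$ are in question. Put
$$
\sigma_p(r)=\max_{1\le i\le n}\left(\frac{\|\nabla_z^i\alpha\|_{p,r}}{\|\alpha\|_{p,r}}\right)^{1/i},\qquad\Theta_p(r)=\omega_p(r)\sigma_p(r).
$$
It suffices to bound $\Theta_p(r)$ for $p$ near $0$. Suppose to the contrary that $\Theta_{p_k}(\rho_k)\to\infty$, where $p_k=(z_k,w_k)\to0$ and $0<\rho_k\le1$. We pass to subsequences without changing notation.
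\medskip

{\it Step 1. Choice of scales.}
By (\ref{lower}), $\sigma_p(r)\le Cr^{-n}$. In particular, $\Theta_p(1)\le C_0$ for some $C_0\ge1$. For fixed $p$, the functions $\|\alpha\|_{p,r}$, $\omega_p(r)$, $\sigma_p(r)$ are continuous in $r$, and each is piecewise a constant times a power of $r$. The number of pieces is bounded in terms of $n$, and the exponents lie in a finite set of rational numbers depending only on $n$.

Let $\rho_k'$ be the first $r>\rho_k$ with $\Theta_{p_k}(r)=C_0$. Divide $[\rho_k,\rho_k']$ into a bounded number of intervals on which all three functions are monomials. Across one of these intervals, which we write as $[r_k/B_k,\,B_kr_k]$, the function $\Theta_{p_k}$ decreases by a factor tending to infinity. We may assume that the exponents on this interval do not depend on $k$. Thus for $1/B_k\le\varrho\le B_k$,
\begin{equation}\label{monomials}
\|\alpha\|_{p_k,\varrho r_k}=\delta_k\varrho^l,\qquad
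\omega_{p_k}(\varrho r_k)=\eps_k\varrho^d,\qquad
\sigma_{p_k}(\varrho r_k)=s_k^{-1}\varrho^{-\kappa}
\end{equation}
with positive $\delta_k,\eps_k,s_k$. The factor of decrease is $B_k^{2(\kappa-d)}$. Hence $B_k\to\infty$, $r_k\to0$, and
\begin{equation}\label{exponents}
1\le d<\kappa\le l\le n.
\end{equation}
Since $\Theta_{p_k}(B_kr_k)\ge1$, we have $\eps_k/s_k\ge B_k^{\kappa-d}\to\infty$. Altogether,
\begin{equation}\label{sizes}
cr_k^n\le s_k=o(\eps_k),\qquad\eps_k\le Cr_k,\qquad\delta_k\ge cr_k^n.
\end{equation}
\medskip

{\it Step 2. Scaling.}
Put $D_k(z,w)=(z_k+s_kz,\,w_k+r_kw)$ and
$$
\alpha_k=(f_k,g_k)=\delta_k^{-1}\,\alpha\circ D_k.
$$
By the convexity of $Z$, there is a bounded open sector $S$ with vertex $0$ such that $z_k+s_kS\subset Z$ for large $k$. In this step, convergence means uniform convergence of all derivatives for $z\in S\cup\{0\}$ and bounded $w$.

By (\ref{sizes}), the derivatives of $\alpha_k$ of order $N>n$ are $O(r_k^{N-n})$. By (\ref{monomials}), for $0\le i,j\le n$,
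$$
|\nabla_z^i\nabla_w^j\alpha_k(0)|\le\varrho^{\,l-i\kappa-j},\qquad1/B_k\le\varrho\le B_k.
$$
For $\varrho=1$, equality holds for some pair $(i,j)$ with $i=0$ and for some pair with $i\ge1$. Therefore $\alpha_k$ converges to a polynomial map $(f_0,g_0)$. It is weighted homogeneous of weight $l$ when $z,\bar z$ have weight $\kappa$ and $w,\bar w$ have weight 1. It does not vanish identically for $z=0$, and it is not independent of $z$.

Since $a$ is continuous and $a(0)=0$, we have $g_0=0$. Proposition \ref{reduction}(b) gives $\partial_{\bar w_j}f_k=O(r_k)$. Proposition \ref{reduction}(c) gives $\partial_{\bar z}f_k-\partial_zg_k=O(s_k/r_k)$, which tends to $0$. Hence $f_0$ is {\it holomorphic in all variables}.

In the same way, (\ref{monomials}) shows that the polynomials $\eps_k^{-1}\mu^i_{p_k}(r_kv)$ tend to $0$ for $i\ne d$, and to a polynomial $\mu_*\not\equiv0$ for $i=d$. Choose a unit vector $\xi\in\C^m$ such that $f_0(0,\xi)$, $\partial_zf_0(1,\xi)$ and $\mu_*(\xi)$ are all nonzero. Each of these conditions holds on an open dense subset of the sphere. Then
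$$
P(z,t)=f_0(z,t\xi),\qquad\nu(t)=\mu_*(t\xi)/\bar t
$$
are polynomials of the kind considered in Proposition \ref{model}.

From now on we restrict to $w=t\xi$. Put $\nu_k(z,t)=\eps_k^{-1}r_k\,\mu_\xi(D_k(z,t\xi))$. The derivatives of $\nu_k$ involving $z$ are $O(s_k/\eps_k)$, and those of order greater than $n$ in $t$ are $O(r_k^{n+2}/\eps_k)$. Both bounds tend to $0$ by (\ref{sizes}). Together with (\ref{taylormu}), this gives $\nu_k\to\nu$.

We next remove $\lambda_\xi$ from (\ref{line}). Apply $T$ in the variable $t$ to the product of $\lambda_\xi(z,w_k+t\xi)$ and a fixed cut-off function, and subtract a constant. We obtain $\Lambda_k(z,t)$ with $\partial_{\bar t}\Lambda_k=\lambda_\xi$ for small $t$ and $\Lambda_k(z_k,0)=0$. Each derivative of $\Lambda_k$ is bounded uniformly in $k$. Before scaling, multiply $f$ and $g$ by $e^{-\Lambda_k}$, and multiply $\mu_\xi$ by $e^{\bar\Lambda_k-\Lambda_k}$. After scaling, these factors converge to 1. The limits, the quotient $g/f$ and the bound $O(r_k^{N-n})$ are not affected. Keeping the notation, we now have
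\begin{equation}\label{scaled}
\partial_{\bar t}f_k=\eps_k\nu_k\bar g_k,\qquad\partial_{\bar t}g_k=\eps_k\nu_k\bar f_k,\qquad(f_k,g_k,\nu_k)\to(P,0,\nu).
\end{equation}
\medskip

{\it Step 3. Construction of $K$.}
The functions $g_k/\eps_k$ need not be bounded. We obtain a limit by reducing them modulo $f_k$.

Take the Taylor polynomials of degree $2n$ of $f_k$ and $g_k$ at $0$. Let $P_k(z,\bar z,t)$ and $Q_k(z,\bar z,t)$ be the sums of their terms that do not contain $\bar t$. Then $P_k\to P$ and $Q_k\to0$. Let $K_0$ be the polynomial divisible by $\bar t$ with $\partial_{\bar t}K_0=\nu\bar P$. By (\ref{exponents}), its degree is at most $d+l\le2n$. The Taylor remainders are $O(r_k^{n+1})=o(\eps_k)$, and the Taylor coefficients containing $\bar t$ are determined by (\ref{scaled}). Hence, uniformly on $S\times\D$,
\begin{equation}\label{approx}
f_k=P_k+o(\eps_k),\qquad g_k=Q_k+\eps_kK_0+o(\eps_k).
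\end{equation}

Shrink $S$ so that for $z\in S$ the roots of $P(z,\bullet)$ lie in $|t|<1/4$. Fix $z\in S$. The quotient $a_k=g_k/f_k$ is bounded by $1/2$, and $|\partial_{\bar t}a_k|\le C\eps_k$ by (\ref{scaled}). Therefore
$$
a_k=A_k+\eps_ku_k\quad\hbox{on }\D,\qquad u_k=\eps_k^{-1}T\partial_{\bar t}a_k,
$$
where $A_k$ is holomorphic and $|A_k|+|u_k|\le C$. Multiplying by $f_k$ and using (\ref{approx}), we get
$$
\psi_k:=\frac{Q_k-A_kP_k}{\eps_k}=u_kP-K_0+o(1).
$$
Thus $(\psi_k)$ is a bounded sequence of holomorphic functions of $t\in\D$, and each of its limit points $\psi$ satisfies
\begin{equation}\label{divisible}
|\psi+K_0|\le C|P|.
\end{equation}

For polynomials $P',Q'$ of degree at most $2n$ in three variables, with $P'$ close to $P$, put
$$
\Phi(P',Q';z,\zeta,t)=\frac1{2\pi i}\int_{|\tau|=1/2}\frac{Q'(z,\zeta,\tau)}{P'(z,\zeta,\tau)}\cdot\frac{P(z,\tau)-P(z,t)}{\tau-t}\,d\tau.
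$$
This function is holomorphic in $x=(z,\zeta,t)$ near $0$ and in the coefficients $y$ of $(P',Q')$ near those of $(P,0)$. Since $A_k$ is holomorphic, for $z\in S$ we have
\begin{equation}\label{remainder}
\eps_k^{-1}\Phi(P_k,Q_k;z,\bar z,t)=\frac1{2\pi i}\int_{|\tau|=1/2}\frac{\psi_k(\tau)}{P_k(z,\bar z,\tau)}\cdot\frac{P(z,\tau)-P(z,t)}{\tau-t}\,d\tau,
\end{equation}
which is bounded in $k$. Apply Lemma \ref{bautin} with $Y=\{(z,\bar z,t):z\in S,\ t\in\C\}$. Along a subsequence, $\eps_k^{-1}\Phi(P_k,Q_k;\bullet)$ converges near $0\in\C^3$ to a holomorphic function $\Phi_0$.

For each small $z\in S$, take a further subsequence with $\psi_k\to\psi$. Then (\ref{remainder}) and the Cauchy formula give, for small $t$,
$$
\Phi_0(z,\bar z,t)=\psi(t)-\frac{P(z,t)}{2\pi i}\int_{|\tau|=1/2}\frac{\psi(\tau)\,d\tau}{P(z,\tau)(\tau-t)}.
$$
Put $K=K_0+\Phi_0(z,\bar z,t)$. This function is real analytic near $0$, and $K_{\bar t}=\nu\bar P$. By (\ref{divisible}), $K/P$ is bounded near the roots of $P(z,\bullet)$ for each small $z\in S$. Proposition \ref{model} gives $\kappa\le d$, contrary to (\ref{exponents}). Proposition \ref{key} is proved.

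\subsection{Estimate of a singular integral}

We stay in the setting of Section \ref{sectionkey}. Let $F$ be either of the functions $f+g$ and $i(f-g)$. Then $|F|\asymp|f|\asymp|\alpha|$, and by Proposition \ref{reduction}(b),
\begin{equation}\label{eqF}
F_{\bar w_j}=\lambda_jF+\mu_j\bar F.
\end{equation}

We first describe the zeros of $f$. Since $|f_{\bar w_j}|\le C|f|$, the leading Taylor term of $f(0,\bullet)$ is a holomorphic homogeneous polynomial of degree $n$. Fix an open cap $\Xi$ in the unit sphere of $\C^m$ on whose closure this polynomial has no zeros. We equip $\Xi$ with the surface measure $d\xi$, normalized to have total mass 1.

Let $R>0$ be sufficiently small. For $\xi\in\Xi$ and $q$ in a neighborhood of $0$ depending on $R$, the function $f(q+t\xi)$ is bounded away from zero on $R/2\le|t|\le R$ and has winding number $n$ there. Write it as $\phi e^\psi$ by the similarity principle, and let $t_j=t_j(q,\xi)$ be the $n$ zeros of $\phi$. The maximum principle for $\phi/\prod(t-t_j)$ and its reciprocal gives
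\begin{equation}\label{zeros}
|f(q+t\xi)|\asymp|t-t_1|\cdots|t-t_n|\quad\hbox{for }|t|\le R,\qquad|t_j|<R/2,
\end{equation}
with constants independent of $q$ and $\xi$. In particular, $\Sigma$ has measure zero near $0$.

Let $X$ be a constant real unit vector field on $\C\times\C^m$. For small $r_0>0$ consider
$$
I_F(p,\xi)=\int_{|t|<r_0}\bigl(X(\mu_\xi\bar F/F)\bigr)(p+t\xi)\,\frac{d^2t}{t}.
$$
Here the derivative is taken pointwise outside $\Sigma$.

\begin{proposition}\label{integral}
If $r_0$ is small enough, then there is a constant $C$ with the following property. For every $p$ near $0$ there is a subset of $\Xi$ of measure at least $2/3$ such that, for $\xi$ in this subset, $|I_F(p,\xi)|\le C$ whenever the integral converges absolutely.
\end{proposition}

The proof requires two lemmas. For fixed $p$, let $F_j(v)$ and $E_j(v)$ be the holomorphic parts of the Taylor terms of degree $j$ of $F(p+v)$ and $(XF)(p+v)$ at $v=0$. Put $\|F_j\|=\max_{|v|=1}|F_j(v)|$.

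\begin{lemma}\label{taylor}
For $p$ near $0$, small $r$ and $|v|\le r$, we have
\begin{align}
F(p+v)&=\sum_{j=0}^nF_j(v)+O(r\|\alpha\|_{p,r}),\label{tF}\\
(XF)(p+v)&=\sum_{j=0}^nE_j(v)+O(r\|\alpha\|_{p,r}+r\|\nabla\alpha\|_{p,r}).\label{tE}
\end{align}
Furthermore, $\|\alpha\|_{p,r}\asymp\max_{j\le n}\|F_j\|r^j$.
\end{lemma}

\proof
The Taylor remainders are $O(r^{n+1})$, hence $O(r\|\alpha\|_{p,r})$ by (\ref{lower}). By (\ref{eqF}), a derivative of $F$ of order $j$ in $w,\bar w$ that involves $\bar w$ is bounded by $C\max_{i<j}|\nabla_w^iF|$. This gives (\ref{tF}). Applying $X$ to (\ref{eqF}), we get (\ref{tE}) in the same way.

By Taylor's formula and the equivalence of norms on polynomials of degree at most $n$,
$$
\|\alpha\|_{p,r}\le C\sup_{|v|\le r}|\alpha(p+v)|+Cr^{n+1}\le C\max_{j\le n}\|F_j\|r^j+Cr\|\alpha\|_{p,r}.
$$
In the second inequality we used $|\alpha|\le C|F|$ and (\ref{tF}). For small $r$ the last term can be absorbed. The opposite estimate is obvious, and the lemma follows.
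\medskip

Outside $\Sigma$ put $W=|\mu|\,|\nabla\alpha|/|\alpha|$. Then
\begin{equation}\label{dominate}
|X(\mu_\xi\bar F/F)|\le C(1+W).
\end{equation}

\begin{lemma}\label{W}
For $p$ near $0$ and small $r$, we have $\int_{|v|<r}W(p+v)\,dv\le Cr^{2m-1}$, where $dv$ is the volume element in $\C^m$.
\end{lemma}

\proof
Fix $R$ in (\ref{zeros}). Choose $\xi_1,\dots,\xi_N\in\Xi$ such that no nonzero holomorphic homogeneous polynomial of degree at most $n$ vanishes at all of them. For $q\notin\Sigma$ near $0$, let $\rho$ be the least of the numbers $|t_j(q,\xi_s)|$ and a small constant $\rho_0$. By (\ref{zeros}), $|F(q+t\xi_s)|\le C|\alpha(q)|$ for $|t|\le\rho$. Lemma \ref{taylor} at the point $q$ and the Cauchy inequalities give
$$
\|\alpha\|_{q,\rho}\le C\max_{j,s}|F_j(\xi_s)|\rho^j\le C|\alpha(q)|+C\rho\|\alpha\|_{q,\rho}.
$$
If $\rho_0$ is small, then $\|\alpha\|_{q,\rho}\le C|\alpha(q)|$. Now (\ref{keyineq}) yields $\rho|\mu(q)|\,|\nabla\alpha(q)|\le C|\alpha(q)|$. Hence
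$$
W(q)\le\frac C\rho\le C+C\sum_{s=1}^N\sum_{j=1}^n\frac1{|t_j(q,\xi_s)|}.
$$
As $q$ moves near $0$ along a line parallel to $\xi_s$, the numbers $|t_j(q,\xi_s)|$ are the distances from $q$ to $n$ fixed points of that line. So the integral of the $s$-th inner sum over a disc of radius at most $r$ in that line is at most $2\pi nr$. The lemma follows by Fubini's theorem.
\medskip

{\bf Proof of Proposition \ref{integral}:}
Fix $p$. All constants below are independent of $p$. Let $r$ run through the numbers $r_0,r_0/2,r_0/4,\dots$, and put ${\cal A}_r=\{r/2\le|t|<r\}$. For each $r$ choose $l=l(r)\le n$ for which $\|F_l\|r^l$ is largest, and put
$$
\eta(r)=r+\max_{j\ne l}\frac{\|F_j\|r^j}{\|F_l\|r^l}.
$$
For each pair $j\ne l$, the quotients in this formula form a geometric progression in $r$, and only its terms not exceeding 1 occur. Therefore
\begin{equation}\label{eta}
\sum_r\eta(r)\le C.
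\end{equation}

A nonzero holomorphic homogeneous polynomial vanishes on a subset of $\Xi$ of measure zero. By compactness, there is $c_1>0$, depending only on $n$ and $\Xi$, such that
\begin{equation}\label{generic}
|F_j(\xi)|\ge c_1\|F_j\|,\qquad0\le j\le n,
\end{equation}
for all $\xi$ outside a set of measure at most $1/6$. For such $\xi$ and $t\in{\cal A}_r$, Lemma \ref{taylor} gives
\begin{equation}\label{dominant}
F(p+t\xi)=F_l(t\xi)\bigl(1+O(\eta(r))\bigr),\qquad|F_l(t\xi)|\asymp\|\alpha\|_{p,r}.
\end{equation}
Fix $\eta_0>0$ so small that the error $O(\eta(r))$ here is at most $1/2$ when $\eta(r)\le\eta_0$. Call $r$ {\it good} if $\eta(r)\le\eta_0$, and {\it bad} otherwise.

By (\ref{eta}), the number of bad $r$ is bounded. For each $r$, polar coordinates and Lemma \ref{W} give
$$
\int_\Xi\int_{{\cal A}_r}(1+W)(p+t\xi)\,\frac{d^2t}{|t|}\,d\xi\le Cr^{1-2m}\int_{|v|<r}(1+W)(p+v)\,dv\le C.
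$$
By (\ref{dominate}) and Chebyshev's inequality, the bad annuli contribute at most a constant to $I_F(p,\xi)$ for all $\xi$ outside a second set of measure at most $1/6$. Fix $\xi$ outside both exceptional sets.

Let $r$ be good and $t\in{\cal A}_r$. We have
$$
X(\mu_\xi\bar F/F)=(X\mu_\xi)\frac{\bar F}F+\mu_\xi\left(\frac{\bar{XF}}F-\frac{\bar F\,XF}{F^2}\right).
$$
The first term is bounded. In the second term we substitute (\ref{tE}), (\ref{dominant}) and the expansion
$$
\mu_\xi(p+t\xi)=\sum_{i=1}^{n+1}\mu_p^i(t\xi)/\bar t+O(r^{n+1}),
$$
which follows from (\ref{taylormu}). The main terms are
$$
\Psi_{ijl}(t)=\frac{\mu_p^i(t\xi)}{\bar t}\left(\frac{\bar{E_j(t\xi)}}{F_l(t\xi)}-\frac{E_j(t\xi)\,\bar{F_l(t\xi)}}{F_l(t\xi)^2}\right).
$$
By (\ref{keyineq}), on ${\cal A}_r$ they satisfy
\begin{equation}\label{Psi}
|\Psi_{ijl}|\le\frac{C\omega_p(r)\|\nabla\alpha\|_{p,r}}{r\|\alpha\|_{p,r}}\le\frac Cr.
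\end{equation}
The remainder in the expansion of $\mu_\xi$ contributes $O(r)$ by (\ref{lower}). The remainder in (\ref{tE}) contributes $O(1)$ by (\ref{keyineq}). The error in (\ref{dominant}) contributes $O(\eta(r)/r)$. Since $\eta(r)\ge r$, we obtain
$$
\bigl(X(\mu_\xi\bar F/F)\bigr)(p+t\xi)=\sum_{i=1}^{n+1}\sum_{j=0}^n\Psi_{ijl}(t)+O(\eta(r)/r).
$$
The integral of the last term against $d^2t/t$ over ${\cal A}_r$ is $O(\eta(r))$. By (\ref{eta}), the sum of these integrals is bounded.

It remains to fix $i,j,l$ and sum over the good $r$ with $l(r)=l$. By homogeneity,
$$
\int_{{\cal A}_r}\Psi_{ijl}(t)\,\frac{d^2t}t=\gamma\,r^{i+j-l},
$$
where $\gamma$ does not depend on $r$. By (\ref{Psi}), each of these numbers is bounded by a constant for the $r$ under consideration. If $i+j\ne l$, then they are distinct terms of a geometric progression, so their sum is bounded.

Let $i+j=l$, and write $t=|t|e^{\sqrt{-1}\,\theta}$. The factor $\mu_p^i(t\xi)/\bar t$ is a homogeneous polynomial of degree $i-1$ in $t,\bar t$, so its frequencies in $\theta$ are at most $i-1$. The frequencies of the two terms of $\Psi_{ijl}(t)/t$ are therefore at most
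$$
(i-1)-j-l-1=-2j-2\qquad\hbox{and}\qquad(i-1)+j-3l-1=-2l-2,
$$
respectively. Both are negative, so $\gamma=0$. Proposition \ref{integral} is proved.

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{continuity}, it suffices to show that $a$ is Lipschitz near each point of $\Sigma$. We may use the setting of Section \ref{sectionkey}, because the linear change of $z$ does not affect the regularity of $J$. Put
$$
F=f+g,\qquad G=i(f-g),\qquad L=\log\frac{1-a}{1+a}.
$$
The function $L$ is continuous, and it suffices to show that $L$ is Lipschitz. Outside $\Sigma$ we have $L=\log(G/(iF))$. So (\ref{eqF}) gives
$$
L_{\bar t}=\mu_\xi(\bar G/G-\bar F/F)
$$
on every line $t\mapsto p+t\xi$.

Fix $r_0$ as in Proposition \ref{integral}. By (\ref{zeros}) with $R=r_0$, for $p$ near $0$ and $\xi\in\Xi$ the function $f$ is bounded away from zero on the circle $\{p+t\xi:|t|=r_0\}$, and it has finitely many zeros inside. By (\ref{green}),
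\begin{equation}\label{repr}
L(p)=L_\xi(p)-\frac1\pi\int_{|t|<r_0}\bigl(\mu_\xi(\bar G/G-\bar F/F)\bigr)(p+t\xi)\,\frac{d^2t}t,
\end{equation}
where $L_\xi(p)$ is the mean value of $L$ over that circle. The function $L_\xi$ is smooth, and its gradient is bounded uniformly in $\xi$.

The smooth functions $\mu_\xi\bar F^2/(|F|^2+\delta)$ converge boundedly to $\mu_\xi\bar F/F$ outside $\Sigma$ as $\delta\to0$. Their gradients are dominated by $C(1+W)$, which is integrable near $0$ by Lemma \ref{W}. Hence the pointwise derivative $X(\mu_\xi\bar F/F)$ is integrable and coincides with the distributional derivative. The same holds for $G$.

The integral in (\ref{repr}) is a convolution with a finite measure of compact support, so it commutes with $X$. Thus the distribution $XL$ is an integrable function, and for every $\xi\in\Xi$,
\begin{equation}\label{derivative}
XL(p)=XL_\xi(p)-\frac1\pi\bigl(I_G(p,\xi)-I_F(p,\xi)\bigr)
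\end{equation}
for almost every $p$, with absolutely convergent integrals. By Fubini's theorem, for almost every $p$ this holds for almost every $\xi$. By Proposition \ref{integral}, both integrals are bounded by $C$ for $\xi$ in a set of measure at least $1/3$. Therefore $|XL|\le C$ almost everywhere near $0$.

This holds for each coordinate vector field $X$. Since $L$ is continuous and $Z$ is convex, $L$ is Lipschitz near $0$. Theorem \ref{main} is proved.

\section{Extensions of class $C^1$}

The first example in Section 3.2 is typical: the Nijenhuis tensor of $J'$ decides whether the extension is continuously differentiable.

\begin{theorem}\label{C1}
Under the hypotheses of Theorem \ref{main}, let $Z=\D$. The extension of $J$ is of class $C^1$ on $\Omega$ if and only if, for every $p\in\Sigma$, the Nijenhuis tensor of $J'$ at $H(p)$ takes values in the hyperplane $\Pi_p=dH_p(\{0\}\times\C^m)$.
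\end{theorem}

By Proposition \ref{reduction}(d), the condition means that $\mu=0$ on $\Sigma$. We use the setting of Section \ref{sectionkey}, in which the origin is now an interior point.

\begin{lemma}\label{distance}
For $q$ near $0$ we have $\dist(q,\Sigma)\,|\nabla\alpha(q)|\le C|\alpha(q)|$.
\end{lemma}

\proof
Otherwise there are points $q_k\to0$ outside $\Sigma$ such that $\dist(q_k,\Sigma)/\rho_k\to\infty$, where
$$
\rho_k=\min_{1\le j\le n}\left(\frac{|\alpha(q_k)|}{|\nabla^j\alpha(q_k)|}\right)^{1/j}.
$$
Then $\rho_k\to0$ because $0\in\Sigma$, and $|\alpha(q_k)|\ge c\rho_k^n$. Consider the maps $x\mapsto\alpha(q_k+\rho_kx)/|\alpha(q_k)|$, $x\in\C^{m+1}$. Their derivatives of orders $1,\dots,n$ at $0$ have norm at most 1, with equality for one of these orders. Their higher derivatives tend to $0$ locally uniformly. So a subsequence converges to a nonconstant polynomial map. It has the form $(f_0,0)$ because $a(0)=0$.

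By parts (b) and (c) of Proposition \ref{reduction},
$$
\partial_{\bar w_j}f_0=0,\qquad\partial_{\bar z}f_0=\sum_j\tilde h_j(0)\,\partial_{w_j}f_0.
$$
Thus $f_0$ is a nonconstant holomorphic polynomial in $z$ and $w_j+\tilde h_j(0)\bar z$. Hence it has nonzero winding number along the boundary of some two-dimensional disc. The same is then true of $f(q_k+\rho_kx)$ for large $k$, so this function vanishes somewhere on the disc. Therefore $\dist(q_k,\Sigma)=O(\rho_k)$, a contradiction. The lemma is proved.
\medskip

{\bf Proof of Theorem \ref{C1}:}
Suppose $\mu$ is nonzero at a point of $\Sigma$, which we take as the origin. Choose $\xi\in\Xi$ with $\mu_\xi(0)\ne0$. Then $f(0,t\xi)=c_0t^n+O(|t|^{n+1})$ with $c_0\ne0$ and $n\ge1$. The right-hand side of (\ref{eqa}) has no limit as $t\to0$. Hence neither $a$ nor $J$ is of class $C^1$.

Conversely, suppose $\mu=0$ on $\Sigma$. Then $|\mu|\le C\dist(\bullet,\Sigma)$, and $W$ is bounded near $0$ by Lemma \ref{distance}. Fix $\xi\in\Xi$. By (\ref{dominate}), the integrands of $I_F(p,\xi)$ and $I_G(p,\xi)$ are dominated by $C/|t|$. At any given $p$, they are continuous in $p$ for all but finitely many $t$. So the right-hand side of (\ref{derivative}) is continuous in $p$. Hence $L$, and with it $J$, is of class $C^1$ near $0$. Theorem \ref{C1} is proved.

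\end{document}
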